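\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}

\title[A short proof of flexible $4$-choosability]{A short proof that graphs of maximum average degree less than $\frac{11}{3}$ are flexibly $4$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{flexible list coloring}, the vertices of a graph request colors from their lists, and one seeks a proper list coloring that grants a fixed proportion $\epsilon$ of the requests. Bi and Bradshaw used reducible subgraphs and discharging to show that lists of size $4$ suffice, with $\epsilon = 2^{-145}$, when the maximum average degree is less than $\frac{11}{3}$. We give a short proof of their theorem, in its weighted form, with $\epsilon = \frac{1}{1728}$. We choose a random orientation of maximum out-degree at most $2$, precolor some vertices, and extend the precoloring by counting edges. The same proof gives $\epsilon = \frac{1}{48m^2}$ for graphs of maximum average degree at most $4 - \frac{2}{m}$, for every positive integer $m$.
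\end{abstract}

\section{Introduction}
\subsection{Background}
A \emph{list assignment} $L$ on a graph $G$ gives each vertex $v$ a set $L(v)$ of colors, and it is a \emph{$k$-assignment} if all of these sets have size $k$. An \emph{$L$-coloring} is a proper coloring $\phi$ of $G$ in which every vertex $v$ has $\phi(v) \in L(v)$.

Dvo\v{r}\'ak, Norin, and Postle \cite{DNP} studied how well $L$-colorings can respect preferences among the colors. A \emph{weighted request} $w$ assigns a real number $w(v,c) \geq 0$ to each pair with $v \in V(G)$ and $c \in L(v)$. The graph $G$ is \emph{weighted $\epsilon$-flexibly $k$-choosable} if, whatever $k$-assignment $L$ and weighted request $w$ are given, some $L$-coloring $\phi$ satisfies
\begin{equation}
\label{eqn:flex}
\sum_{v \in V(G)} w(v,\phi(v)) \geq \epsilon \sum_{v \in V(G)} \sum_{c \in L(v)} w(v,c).
\end{equation}

The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$. A graph with $\mad(G) < 4$ can be colored greedily from any $4$-assignment, while $K_5$ shows that this fails for $\mad(G) = 4$. Flexibility is harder to obtain. A result of \cite{DNP} gives it for lists of size $4$ when $\mad(G) < \frac{10}{3}$, and Bi and Bradshaw raised this bound as follows.

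\begin{theorem}[\cite{BB}]
\label{thm:BB}
Every graph $G$ with $\mad(G) < \frac{11}{3}$ is weighted $2^{-145}$-flexibly $4$-choosable.
\end{theorem}

Their proof extends the reducibility framework of Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek, and Pangr\'ac \cite{DMMP} to subgraphs of unbounded size. It then excludes a long series of configurations from a minimal counterexample and finishes by discharging.

Recently, Cambie, Cames van Batenburg, and Zhu \cite{CCZ} gave a very short proof that if $G$ is a union of two forests, then every $4$-assignment on $G$ admits four pairwise disjoint colorings. This yields the optimal constant $\epsilon = \frac14$ when $\mad(G) < \frac{18}{5}$. By the theorem of Nash-Williams \cite{NW}, their result applies to those graphs of Theorem \ref{thm:BB} that do not contain $K_5$ minus an edge, and not to the others. We know of no earlier proof of the whole of Theorem \ref{thm:BB} apart from the original one.

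\subsection{Our results}
We prove the following theorem.

\begin{theorem}
\label{thm:main}
Let $m$ be a positive integer. Every graph $G$ with $\mad(G) \leq 4 - \frac{2}{m}$ is weighted $\frac{1}{48m^2}$-flexibly $4$-choosable.
\end{theorem}

The case $m = 6$ gives Theorem \ref{thm:BB}, with $\frac{1}{1728}$ in place of $2^{-145}$. Larger values of $m$ show that $\frac{11}{3}$ can be replaced by any constant less than $4$. We use no results from \cite{BB} or \cite{CCZ}. Our only outside tools are three classical theorems: Hall's theorem, K\H{o}nig's edge-coloring theorem, and the characterization of degree-choosable graphs.

The idea is to orient $G$ with out-degrees at most $2$, in such a way that many vertices have only one out-neighbor. Suppose that we precolor such a vertex $v$. Each in-neighbor of $v$ may lose a color, but it also loses an out-edge, which makes up for the loss. The out-neighbor of $v$ is the only difficulty. We therefore choose a sparse set $J$ whose vertices can each afford to discard one color in advance, and we precolor $v$ only with a color that its out-neighbor no longer has. A degree count shows that the precoloring extends, except possibly in a case of equality that involves a Gallai tree. Taking $J$ to be independent rules out this case.

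Several ingredients have precedents. Proving (\ref{eqn:flex}) through a random coloring is the method of \cite{DNP}. Adak et al.\ \cite{Adak} also precolor vertices so that each remaining vertex loses at most one color to its in-neighbors; they work with $d$-degenerate graphs and lists of size $d+2$, where every vertex has a color to spare. Counting the edges of a Gallai tree inside a minimal uncolorable graph goes back to Gallai \cite{Gallai}.

\subsection{Outline of paper}
In Section \ref{sec:orient}, we construct the orientations and the candidates for the set $J$. In Section \ref{sec:tools}, we prove the coloring lemma that extends the precoloring. In Section \ref{sec:proof}, we prove Theorem \ref{thm:main}.

\subsection{Notation}
Graphs are finite and simple unless we call them multigraphs. For a set $S$ of vertices, $e(S)$ is the number of edges with both endpoints in $S$, and $1_S$ is the indicator function of $S$. We abbreviate $S \setminus \{x\}$ to $S - x$.

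In an orientation $D$, the set of out-neighbors of $v$ is $N^+_D(v)$, and $\deg^+_D(v) = |N^+_D(v)|$. We call $D$ a \emph{$2$-orientation} if all out-degrees are at most $2$. An edge inside $S$ has its tail in $S$, so every orientation $D$ satisfies
\begin{equation}
\label{eqn:tails}
e(S) \leq \sum_{v \in S} \deg_D^+(v).
\end{equation}

\section{Orientations and light sets}
\label{sec:orient}
The following definition describes the sets whose vertices can each discard a color.

\begin{definition}
A set $J \subseteq V(G)$ is \emph{light} in $G$ if $J$ is independent and
\[e(S) + |J \cap S| \leq 2|S| \qquad \text{for every } S \subseteq V(G).\]
\end{definition}

A subset of a light set is light. A light set of $G$ also remains light in every induced subgraph of $G$ that contains it.

We use Hall's theorem \cite{Hall}: one side $A$ of a bipartite graph is covered by a matching, provided that every $A' \subseteq A$ has at least $|A'|$ neighbors. We also use K\H{o}nig's theorem \cite{Konig}: the edges of a bipartite multigraph of maximum degree at most $m$ can be partitioned into $m$ matchings. The first step below is the usual proof of Hakimi's orientation theorem \cite{Hakimi}.

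\begin{lemma}
\label{lem:orient}
Let $m$ be a positive integer, and let $\mad(G) \leq 4 - \frac{2}{m}$. Then the following hold.
\begin{enumerate}
\item[(a)] $G$ has $2$-orientations $D_1, \dots, D_m$ such that each vertex has out-degree at most $1$ in some $D_i$.
\item[(b)] $V(G)$ can be partitioned into light sets $J_1, \dots, J_{3m}$, some possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each edge of $G$ a supply of $m$ tokens. Give each vertex $v$ two boxes, a box $v'$ with $m$ slots and a box $v''$ with $m-1$ slots. A token of an edge $uv$ may be placed in any slot of $u$ or $v$. Given a set of tokens, let $S$ be the set of endpoints of their edges. The number of these tokens is at most $m \, e(S) \leq (2m-1)|S|$, and $(2m-1)|S|$ slots are open to them. By Hall's theorem, all tokens can be placed in distinct slots.

Form a bipartite multigraph between $E(G)$ and the boxes by joining, for each token, its edge to the box that holds it. Each element of $E(G)$ has degree exactly $m$, each $v'$ has degree at most $m$, and each $v''$ has degree at most $m-1$. K\H{o}nig's theorem partitions this multigraph into matchings $M_1, \dots, M_m$, and each of them must cover $E(G)$. To define $D_i$, direct each edge of $G$ away from the owner of the box to which $M_i$ matches it. A vertex $v$ owns two boxes, so $D_i$ is a $2$-orientation. Moreover, some $M_i$ misses $v''$, and then $v$ has out-degree at most $1$ in $D_i$. This proves (a).

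Let $X_i$ be the set of vertices of out-degree at most $1$ in $D_i$. By (\ref{eqn:tails}),
\[e(S) \leq 2|S| - |X_i \cap S| \qquad \text{for every } S \subseteq V(G),\]
so every independent subset of $X_i$ is light. The same inequality gives $e(S) \leq |S|$ for $S \subseteq X_i$. Hence every nonempty subgraph of $G[X_i]$ has a vertex of degree at most $2$, and greedy coloring splits $X_i$ into three independent sets. By (a), the resulting $3m$ light sets cover $V(G)$. Keeping each vertex in just one of them proves (b).
\end{proof}

\section{A tool for extending precolorings}
\label{sec:tools}
A connected graph is a \emph{Gallai tree} if each of its blocks is a complete graph or an odd cycle. We need the following theorem of Borodin and of Erd\H{o}s, Rubin, and Taylor.

\begin{theorem}[\cite{Borodin,ERT}]
\label{thm:ERT}
Let $T$ be a connected graph with a list assignment $L$ such that $|L(v)| \geq \deg_T(v)$ for all $v \in V(T)$. If $T$ has no $L$-coloring, then $T$ is a Gallai tree.
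\end{theorem}

We first show that the inequality defining a light set is strict on the Gallai trees that concern us.

\begin{lemma}
\label{lem:gallai}
Let $T$ be a Gallai tree of maximum degree at most $4$ that contains no $K_5$, and let $J$ be an independent set of $T$. Then $|E(T)| + |J| < 2|V(T)|$.
\end{lemma}

\begin{proof}
We use induction on $|V(T)|$. The inequality holds for $K_1$ and $K_4$, so assume that $T$ is neither. Choose a block $B$ and a vertex $z \in V(B)$ such that no other vertex of $B$ is a cut vertex of $T$. We define a set $X \subseteq V(B)$ as follows.
\begin{itemize}
\item If $B = K_2$, let $X = V(B) - z$. Then $|X| = 1$, one edge meets $X$, and $|J \cap X| \leq 1$.
\item If $B$ is a cycle of length $2t+1$, let $X = V(B) - z$. Then $|X| = 2t$, exactly $2t+1$ edges meet $X$, and $|J \cap X| \leq t$.
\item If $B = K_4$, let $X = V(B)$. Since $T \neq B$ and $\deg_T(z) \leq 4$, exactly one edge leaves $B$. Then $|X| = 4$, seven edges meet $X$, and $|J \cap X| \leq 1$.
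\end{itemize}
In each case, deleting $X$ lowers $|E(T)| + |J|$ by at most $2|X|$ and leaves a nonempty Gallai tree. The induction hypothesis for $T \setminus X$ and $J \setminus X$ completes the proof.
\end{proof}

\begin{lemma}
\label{lem:color}
Let $H$ be a graph containing no $K_5$, let $D$ be a $2$-orientation of $H$, and let $J$ be light in $H$. If a list assignment $L$ satisfies
\[|L(v)| \geq \deg^+_D(v) + 2 - 1_J(v) \qquad \text{for every } v \in V(H),\]
then $H$ has an $L$-coloring.
\end{lemma}

\begin{proof}
After deleting colors, we may assume that equality holds at every vertex, so that all lists have size at most $4$. Suppose that $H$ has no $L$-coloring, and let $S \subseteq V(H)$ be minimal such that $T = H[S]$ has none. Then $T$ is connected. Also, $\deg_T(v) \geq |L(v)|$ for each $v \in S$, since otherwise an $L$-coloring of $T - v$ would extend to $v$. As (\ref{eqn:tails}) holds and $J$ is light,
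\[
2e(S) = \sum_{v \in S} \deg_T(v) \geq \sum_{v \in S} |L(v)| = \sum_{v \in S} \deg_D^+(v) + \bigl(2|S| - |J \cap S|\bigr) \geq e(S) + e(S).
\]
Thus equality holds throughout. It follows that $\deg_T(v) = |L(v)| \leq 4$ for each $v \in S$, and that $e(S) + |J \cap S| = 2|S|$. By Theorem \ref{thm:ERT}, $T$ is a Gallai tree, and this contradicts Lemma \ref{lem:gallai}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
Let $\mad(G) \leq 4 - \frac2m$, and let $L$ be a $4$-assignment on $G$. Note that $G$ contains no $K_5$. Take $D_1, \dots, D_m$ and $J_1, \dots, J_{3m}$ from Lemma \ref{lem:orient}. We make the following choices uniformly at random and independently:
\begin{itemize}
\item an orientation $D$ from $D_1, \dots, D_m$;
\item a light set $J$ from $J_1, \dots, J_{3m}$;
\item a color $a(v) \in L(v)$ for each $v \in V(G)$.
\end{itemize}
Let $L'(v) = L(v) - a(v)$ for $v \in J$, and let $L'(v) = L(v)$ for $v \notin J$. Define
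\[I = \bigl\{ v \in V(G) \setminus J : \ a(v) \notin L'(u) \text{ for every } u \in N_D^+(v) \bigr\}.\]

First, we show that for every outcome, $G$ has an $L$-coloring $\phi$ with $\phi(v) = a(v)$ for all $v \in I$. If an edge is directed from $v \in I$ to $u \in I$, then $a(v) \notin L'(u)$, whereas $a(u) \in L(u) = L'(u)$. So $a$ properly colors $G[I]$.

For $u \notin I$, let $L''(u)$ be obtained from $L'(u)$ by removing the colors $a(v)$ of all neighbors $v \in I$ of $u$. By the definition of $I$, the in-neighbors of $u$ remove nothing. Since $u$ has at most two out-neighbors,
\[|L''(u)| \geq 4 - 1_J(u) - |N_D^+(u) \cap I| \geq |N_D^+(u) \setminus I| + 2 - 1_J(u).\]
Lemma \ref{lem:color}, applied to $G \setminus I$ with the light set $J$ and the restriction of $D$, gives an $L''$-coloring of $G \setminus I$. Together with the colors on $I$, it forms the required coloring. We fix one such coloring $\phi$ for each outcome.

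Next, we bound $\Pr(\phi(v) = c)$ for a fixed vertex $v$ and color $c \in L(v)$. Choose $i$ so that $v$ has at most one out-neighbor in $D_i$. If $v$ has an out-neighbor $u$ in $D_i$, let $J_j$ be the part containing $u$; since $J_j$ is independent, $v \notin J_j$. If $v$ has no out-neighbor, let $J_j$ be any part not containing $v$. Consider the events
\[D = D_i, \qquad J = J_j, \qquad a(v) = c, \qquad c \notin L(u) - a(u),\]
where the last is omitted if $u$ does not exist. These events are independent, and their probabilities are at least $\frac1m$, $\frac1{3m}$, $\frac14$, and $\frac14$, respectively. When all of them occur, $v \in I$, and so $\phi(v) = c$. Therefore,
\[\Pr(\phi(v) = c) \geq \frac{1}{48m^2}.\]

Finally, for any weighted request $w$, linearity of expectation gives
\[\mathbb E \Bigl[ \sum_{v \in V(G)} w(v,\phi(v)) \Bigr] \geq \frac{1}{48m^2} \sum_{v \in V(G)} \sum_{c \in L(v)} w(v,c).\]
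Hence some outcome satisfies (\ref{eqn:flex}) with $\epsilon = \frac{1}{48m^2}$. This proves Theorem \ref{thm:main}, and with $m=6$ it proves Theorem \ref{thm:BB}. \qed

\section{Further directions}
We do not know whether a single $\epsilon > 0$ works for all graphs with $\mad(G) < 4$. Bi and Bradshaw \cite{BB3} proved the corresponding statement for lists of size $3$ and $\mad(G) < 3$. In our argument, the dependence on $m$ comes from Lemma \ref{lem:orient}, where it is unavoidable. Indeed, if $G$ has $n$ vertices and $2n-1$ edges, then each $2$-orientation of $G$ has only one vertex of out-degree less than $2$.

\end{document}
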